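\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Koro}[Def]{Corollary}
\theoremstyle{definition}
\newtheorem{Bsp}[Def]{Example}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Coker}{{\rm Coker}}
\newcommand{\Img}{{\rm Im}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\GP}{{\rm GP}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\otimesL}{\otimes^{\mathbb L}}

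\begin{document}

{\Large\bf
\begin{center}
Gorenstein-projective modules over rings of arbitrary Morita contexts
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}}

\begin{abstract}
Guo and Xi determined when the Gorenstein-projective modules over a noetherian Morita context ring are described by two cokernels. They assume that one bimodule homomorphism is zero and that one corner ring is a trivial extension. We give necessary and sufficient conditions for every Morita context, both for finitely generated modules over noetherian rings and for all modules over arbitrary rings. For finitely graded rings the conditions reduce to those of weak and semi-weak compatibility. Two examples show that, without a grading, this reduction fails in both directions. For all modules over an Artin algebra, the criterion becomes an equality of two explicitly generated classes of finitely generated modules, and no longer refers to totally exact complexes.
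\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Gorenstein-projective modules go back to Auslander and Bridger \cite{AB} in the finitely generated case, and to Enochs and Jenda \cite{EJ} in general. When a ring is assembled from smaller rings and bimodules, one would like to read off its Gorenstein-projective modules from the pieces. Zhang \cite{Zhang} did this for triangular matrix algebras with a compatible bimodule, and Gao and Psaroudakis \cite{GaoP} found sufficient conditions for Morita context algebras with both bimodule homomorphisms zero. Guo and Xi \cite{GX} then characterised when such a description is valid for a noetherian Morita context ring $\left(\begin{smallmatrix}A&N\\ M&B\end{smallmatrix}\right)_{(0,\psi)}$ in which $A$ is the trivial extension of a subring by $\Img(\psi)$. Later, Mao \cite{Mao} treated all modules over trivial extensions, and Di, Liang, Song and Tang \cite{DLST} treated tensor rings of nilpotent bimodules, extending work of Chen and Lu \cite{CL}. For compatible cleft extensions, Qin \cite{Qin}, following Kostas \cite{Kostas}, obtained necessary conditions and proved them sufficient when the kernel has square zero. All of these results concern a ring that splits over the quotient in question.

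In this paper no restriction is placed on the Morita context $(A,B,{}_BM_A,{}_AN_B,\phi,\psi)$. We put $I:=\Img(\psi)$, $J:=\Img(\phi)$ and
$$R:=\begin{pmatrix}A&N\\ M&B\end{pmatrix}_{(\phi,\psi)},\qquad \fa:=\begin{pmatrix}I&N\\ M&J\end{pmatrix},\qquad S:=R/\fa=A/I\times B/J.$$
We work in two settings at once. In the \emph{finite setting}, rings are noetherian on both sides, modules are finitely generated, and $\kappa$ denotes a natural number. In the \emph{large setting}, rings and modules are arbitrary, and $\kappa$ denotes a cardinal. Let $\cG$ be the class of $R$-modules $(X,Y,f,g)$ such that

\smallskip
$(a)$ $\Coker(g)$ and $\Coker(f)$ are Gorenstein-projective over $A/I$ and $B/J$, respectively, and

$(b)$ the following sequences, whose first maps are induced by $1_M\otimes g$ and $1_N\otimes f$, are exact:
$$\Ker(\phi)\otimes_BY\lra M\otimes_AX\stackrel{f}{\lra}Y,\qquad \Ker(\psi)\otimes_AX\lra N\otimes_BY\stackrel{g}{\lra}X.$$
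Weak and semi-weak compatibility are recalled in Section \ref{sect2.2}. Our first main result reads as follows.

\begin{Theo}\label{main1}
{\rm (I)} For every Morita context, and in either setting, the following are equivalent.

$\quad(1)$ The three conditions below hold.

$\qquad(C1)$ $S$ is semi-weakly compatible as a left and as a right $R$-module.

$\qquad(C2)$ $\Tor_1^R(\fa,Z)=0=\Ext^1_R(Z,\fa^{(\kappa)})$ for all $Z\in\cG$ and all $\kappa$.

$\qquad(C3)$ Every $Z\in\cG$ with $\fa Z=Z$ embeds into a projective module.

$\quad(2)$ An $R$-module is Gorenstein-projective if and only if it satisfies $(a)$ and $(b)$.

\noindent Condition $(C3)$ is automatic if $I$ is nilpotent, and in the finite setting if $I\subseteq\rad(A)$.

\smallskip
{\rm (II)} Suppose that $I$ is nilpotent, or that the setting is finite, $R$ is a Noether algebra and $I\subseteq\rad(A)$. Suppose also that
$$I^i/I^{i+1},\quad J^i/J^{i+1}\quad(i\ge1),\qquad I^iN/I^{i+1}N,\quad MI^i/MI^{i+1}\quad(i\ge0)$$
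are weakly compatible bimodules over $A/I$ and $B/J$. Then every module satisfying $(a)$ and $(b)$ is Gorenstein-projective, and $(2)$ is equivalent to $(C1)$.

\smallskip
{\rm (III)} Suppose that $R$ has a grading $R=R_0\oplus\dots\oplus R_n$ with $\fa=R_1\oplus\dots\oplus R_n$. Then $(2)$ holds if and only if $(C1)$ holds and every $R_i$ is a weakly compatible $R_0$-bimodule.
\end{Theo}

The rings of \cite{GX} are graded with $R_1=M\oplus N$ and $R_2=I$. Thus (III) extends the equivalence in \cite[Theorem 1.1(I)]{GX} to contexts with both homomorphisms nonzero, and (II) extends \cite[Theorem 1.1(II)]{GX} without any splitting. For $\phi=0$, Theorem \ref{phi-zero} removes the trivial extension hypothesis from the equivalence as well. The only change is that compatibility over $A/I$ is tested on the modules that lift to $\cG$.

It is natural to hope that weak compatibility gives the right criterion for every Morita context. This is false. In Example \ref{ex1}, (2) holds although none of $M,N,I$ is weakly compatible. In Example \ref{ex2}, $R$ splits over $S$ and is projective over $S$ on both sides, and $(C1)$ holds, but (2) fails.

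Condition $(C1)$, like its counterpart in \cite{GX}, refers to the totally exact complexes over $R$, which are the objects to be described. For Artin algebras such references can be removed altogether. Let $D$ be the usual duality. Write $\cT(R)$ for the smallest class of finitely generated $R$-modules that contains $R$ and $DR$, is closed under direct summands, and contains the third term of a short exact sequence whenever it contains the other two. Write $\cE$ for the closure of $\cT(S)\cup\{DR\}$ under extensions and direct summands of $R$-modules.

\begin{Theo}\label{main2}
If the Morita context ring $R$ is an Artin algebra, then the following are equivalent.

$(1)$ An arbitrary $R$-module is Gorenstein-projective if and only if it satisfies $(a)$ and $(b)$.

$(2)$ $\cT(R)=\cE$.

$(3)$ $S$ and $DS$ lie in $\cT(R)$, and $\fa$, $D\fa$ and the syzygy $\Omega(DR)$ lie in $\cE$.

\noindent If $I$ is nilpotent, then $\Omega(DR)$ may be omitted from $(3)$.
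\end{Theo}

We do not obtain a criterion of this kind for general rings or in the finite setting (see Remark \ref{limit}). Theorems \ref{main1} and \ref{main2} are deduced from statements about an arbitrary ideal of an arbitrary ring. In particular, the analogue of Theorem \ref{main1}(III) holds for all finitely graded rings. It contains \cite[Corollary 3.5(1)]{Mao} together with its converse, and it shows that the necessary conditions of \cite{Qin} are sufficient for these rings.

The paper is organised as follows. Section \ref{sect2} expresses $(a)$ and $(b)$ in terms of the ideal $\fa$ and collects facts on compatible modules. Section \ref{sect3} proves the two theorems. Section \ref{sect4} treats the case $\phi=0$ and ideals of finite projective dimension, and gives the two examples.

\section{Preliminaries\label{sect2}}

Rings are unitary, and modules are left modules unless stated otherwise. Each statement applies to both settings unless one is specified. We write $W^{(\kappa)}$ for the direct sum of $\kappa$ copies of $W$. A \emph{Noether algebra} is a ring that is finitely generated as a module over a central noetherian subring.

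An exact complex $T$ of projective $R$-modules is \emph{totally exact} if $\Hom_R(T,R^{(\kappa)})$ is exact for all $\kappa$. The module $\Ker(d_T^0)$ is then called \emph{Gorenstein-projective}, and $T$ is a \emph{total projective resolution} of it. The class $\GP(R)$ of these modules is closed under extensions, direct summands and kernels of epimorphisms, and its members of finite projective dimension are projective \cite{AB,Holm}. A complex that is totally exact in the finite setting is also totally exact in the large one.

For any ideal $\fa$ of any ring $R$, we put $S:=R/\fa$, $\ol Z:=S\otimes_RZ$ and
$$\cG(R,\fa):=\{Z\mid \Tor_1^R(S,Z)=0\text{ and }\ol Z\in\GP(S)\}.$$
Note that $\Tor_1^R(S,Z)$ is the kernel of the multiplication $\fa\otimes_RZ\to Z$.

\begin{Lem}\label{change}
If $\Tor_1^R(S,Z)=0$, then, for all right $S$-modules $L$ and left $S$-modules $W$,
$$\Tor_1^R(L,Z)\simeq\Tor_1^S(L,\ol Z),\qquad \Ext^1_R(Z,W)\simeq\Ext^1_S(\ol Z,W).$$
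\end{Lem}

{\bf Proof.} If $P$ is a projective resolution of $Z$, then $\ol{P_2}\to\ol{P_1}\to\ol{P_0}\to\ol Z\to0$ is exact. Moreover, $L\otimes_RP=L\otimes_S\ol P$ and $\Hom_R(P,W)=\Hom_S(\ol P,W)$. $\square$

\subsection{Morita context rings and their modules\label{sect2.1}}

In a Morita context, the bimodule homomorphisms $\phi:M\otimes_AN\to B$ and $\psi:N\otimes_BM\to A$ supply the products of $M$ and $N$ that make the matrices $R$ an associative ring. Let $e_1,e_2$ be its diagonal idempotents. An $R$-module $Z$ is identified with the quadruple $(X,Y,f,g)$, where $X=e_1Z$, $Y=e_2Z$, and $f:M\otimes_AX\to Y$ and $g:N\otimes_BY\to X$ are the multiplication maps \cite{Green}. In this subsection $\fa$ is the ideal from the introduction, that is, the ideal generated by $M$ and $N$.

\begin{Lem}\label{translate}
$\cG=\cG(R,\fa)$.
\end{Lem}

{\bf Proof.} Let $Z=(X,Y,f,g)$. As $IX\subseteq\Img(g)$ and $JY\subseteq\Img(f)$, we have $\ol Z=(\Coker(g),\Coker(f))$. Hence $(a)$ says that $\ol Z\in\GP(S)$.

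Multiplication gives an epimorphism of right $R$-modules
$$M\otimes_Ae_1R=(M,\,M\otimes_AN)\lra(M,J)=e_2\fa$$
with kernel $(0,\Ker(\phi))$. Tensoring with $Z$ identifies $e_2\fa\otimes_RZ$ with the cokernel of $\Ker(\phi)\otimes_BY\to M\otimes_AX$, and the multiplication $e_2\fa\otimes_RZ\to Y$ is induced by $f$. So this map is injective if and only if the first sequence in $(b)$ is exact. By symmetry, the second sequence is exact if and only if $e_1\fa\otimes_RZ\to X$ is injective. Thus $(b)$ says that $\Tor_1^R(S,Z)=0$. $\square$

\begin{Lem}\label{powers}
$(1)$ The factors $\fa^j/\fa^{j+1}$, $j\ge1$, are direct sums of the bimodules listed in Theorem {\rm\ref{main1}(II)}. If $I$ is nilpotent, then so is $\fa$.

$(2)$ If $I\subseteq\rad(A)$, then $\fa\subseteq\rad(R)$. If in addition $R$ is a Noether algebra, then $\bigcap_n\fa^nL=0$ for every finitely generated left module $L$, and similarly for right modules.
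\end{Lem}

{\bf Proof.} (1) Since $I=NM$ and $J=MN$, induction gives
$$\fa^{2i}=\begin{pmatrix}I^i&I^iN\\ MI^i&J^i\end{pmatrix},\qquad \fa^{2i+1}=\begin{pmatrix}I^{i+1}&I^iN\\ MI^i&J^{i+1}\end{pmatrix}.$$
Both claims follow, because $J^{i+1}=MI^iN$.

(2) We have $\rad(A)=e_1\rad(R)e_1$ and $\fa^3\subseteq RIR$. So $\fa^3$, and hence $\fa$, lies in $\rad(R)$. Suppose that $R$ is finite over a central noetherian subring $k$. For each maximal ideal $\mathfrak m$ of $k$, the ring $R/\mathfrak mR$ is artinian, so $\mathfrak mR$ contains a power of $\fa$. Therefore $\bigcap_n\fa^nL\subseteq\bigcap_{\mathfrak m}\bigcap_n\mathfrak m^nL$, which is zero by Krull's intersection theorem. $\square$

\subsection{Weakly and semi-weakly compatible modules\label{sect2.2}}

We use the terminology of \cite{GX}. In the large setting, weakly compatible bimodules are the generalized compatible bimodules of \cite{Mao}.

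\begin{Def}
A right $R$-module $L$ is \emph{semi-weakly compatible} if $L\otimes_RT$ is exact for all totally exact complexes $T$. A left $R$-module $W$ is \emph{semi-weakly compatible} if $\Hom_R(T,W^{(\kappa)})$ is exact for all such $T$ and all $\kappa$. A bimodule is \emph{weakly compatible} if it is semi-weakly compatible on each side.
\end{Def}

Equivalently, $\Tor_1^R(L,G)=0$, respectively $\Ext_R^1(G,W^{(\kappa)})=0$, for all $G\in\GP(R)$. Projective modules are semi-weakly compatible. The property passes to direct summands, and from any two terms of a short exact sequence to the third.

For the rest of this subsection, $R$ is an Artin algebra and the setting is large. We use two standard facts. Products of projective modules are projective, and for finitely generated $W$ the sum $W^{(\kappa)}$ is a direct summand of the product $W^\kappa$. In particular,
\begin{equation}\label{sums}
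\Ext^1_R(Z,W)=0\quad\Longrightarrow\quad\Ext^1_R(Z,W^{(\kappa)})=0.
\end{equation}
For a class $\cU$ of finitely generated modules, let ${}^\perp\cU$ be the class of all modules $Z$ with $\Ext^1_R(Z,\cU)=0$. Let $\langle\cU\rangle$ be the closure of $\cU\cup\{DR\}$ under extensions and direct summands. The next two lemmas are known, and we include proofs for completeness. The first rests on the construction of Eklof and Trlifaj \cite{ET}; for the second see \cite{BK}.

\begin{Lem}\label{double}
A finitely generated module $W$ satisfies $\Ext^1_R({}^\perp\cU,W)=0$ if and only if $W\in\langle\cU\rangle$.
\end{Lem}

{\bf Proof.} The ``if'' part is clear. For the converse, put $V:=DW$ and let $\cV$ be a set of representatives of the right modules $DU$, $U\in\cU$. For right modules $V'$ and $Y$ with $V'$ finitely generated,
$$D\Ext^1(V',Y)\simeq\Tor_1^R(V',DY),\qquad D\Tor_1^R(V',DY)\simeq\Ext^1_R(DY,DV').$$
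So the hypothesis shows that $\Ext^1(\cV,Y)=0$ implies $\Ext^1(V,Y)=0$.

Fix projective covers $0\to Y_0\to P\to V\to0$ and $0\to\Omega V'\to P'\to V'\to0$ for $V'\in\cV$. Obtain $Y_{n+1}\supseteq Y_n$ by the pushout that attaches one copy of $P'$ along each homomorphism $\Omega V'\to Y_n$, for all $V'\in\cV$. Put $Y:=\bigcup_nY_n$. Every map $\Omega V'\to Y$ lands in some $Y_n$ and so extends to $P'$. Hence $\Ext^1(\cV,Y)=0$, and therefore the inclusion $Y_0\to Y$ extends to a map $h:P\to Y$.

Call a submodule $Y'\supseteq Y_0$ of $Y$ good if $Y'/Y_0$ has a finite filtration with factors in $\cV$. By induction on $n$, each finite subset of $Y_n$ lies in a good submodule of $Y_n$. Indeed, a finite subset of $Y_{n+1}$ involves finitely many elements of $Y_n$ and finitely many attached modules $P'_j$. Take a good $Y'\subseteq Y_n$ containing these elements and the images of the attaching maps. Adding the images of the $P'_j$ to $Y'$ gives an extension of $\bigoplus_jV'_j$ by $Y'$, which is good.

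Now choose a good $Y'$ containing $h(P)$. The pushout $E$ of $P\leftarrow Y_0\to Y'$ fits into exact sequences
$$0\to Y'\to E\to V\to0,\qquad 0\to P\to E\to Y'/Y_0\to0.$$
The first splits because of $h$. By the second, $DE\in\langle\cU\rangle$. Thus $W\in\langle\cU\rangle$. $\square$

\begin{Lem}\label{thick}
$\GP(R)={}^\perp\cT(R)$. Consequently, a finitely generated left module $W$ (right module $L$) is semi-weakly compatible if and only if $W\in\cT(R)$ (respectively, $DL\in\cT(R)$).
\end{Lem}

{\bf Proof.} If $T$ is totally exact, then $\Hom_R(T,W)$ is exact for $W=R$ and $W=DR$, hence for all $W\in\cT(R)$. This gives one inclusion.

The class $\cT(R)$ is closed under syzygies and cosyzygies. So ${}^\perp\cT(R)$ is closed under syzygies. Let $Z\in{}^\perp\cT(R)$, and let $u$ be the canonical map from $Z$ to the projective module $R^{\Hom_R(Z,R)}$. For $W\in\cT(R)$ we have $\Ext^1_R(Z,\Omega W)=0$. So each map $Z\to W$ lifts to the projective cover of $W$, and hence factors through $u$. Taking $W=DR$ shows that $u$ is injective, and taking general $W$ shows that $\Coker(u)\in{}^\perp\cT(R)$. Iterating, we get an exact complex of projectives which has $Z$ as a cycle and all cycles in ${}^\perp\cT(R)$. It is totally exact by (\ref{sums}).

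The last assertion follows from Lemma \ref{double}, (\ref{sums}) and $\Ext^1_R(G,DL)\simeq D\Tor_1^R(L,G)$. $\square$

\section{Proof of the main results\label{sect3}}

Throughout this section, $\fa$ is an arbitrary ideal of an arbitrary ring $R$, and $\cG:=\cG(R,\fa)$. Conditions $(C1)$--$(C3)$ make sense in this generality.

\subsection{Sufficient conditions for Gorenstein-projective modules}

Instead of constructing a total projective resolution by horseshoe lemmas, we show that $\cG$ has enough syzygies and cosyzygies.

\begin{Theo}\label{suff}
If $(C2)$ and $(C3)$ hold, then $\cG\subseteq\GP(R)$.
\end{Theo}

{\bf Proof.} \textbf{Step 1.} Let $Z\in\cG$, and let $0\to Z_1\to P\to Z\to0$ be exact with $P$ projective. Then
$$\Tor_1^R(S,Z_1)\simeq\Tor_2^R(S,Z)\simeq\Tor_1^R(\fa,Z)=0.$$
The sequence $0\to\ol{Z_1}\to\ol P\to\ol Z\to0$ is exact, so $\ol{Z_1}\in\GP(S)$. Hence $Z_1\in\cG$. It follows that $\Tor_i^R(S,Z)=0$ for all $i>0$.

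By Lemma \ref{change}, $\Ext^1_R(Z,S^{(\kappa)})\simeq\Ext^1_S(\ol Z,S^{(\kappa)})=0$. Together with $(C2)$, this gives $\Ext^1_R(Z,Q)=0$ for every projective $R$-module $Q$.

\textbf{Step 2.} We show that each $Z\in\cG$ embeds into a projective module with cokernel in $\cG$. Choose an exact sequence $0\to\ol Z\to\ol F\to G\to0$, where $F$ is a free $R$-module and $G\in\GP(S)$. Since $\Ext^1_R(Z,\fa F)=0$, the map $Z\to\ol F$ lifts to a map $u:Z\to F$. Put $K:=\Ker(u)$, $Z':=\Img(u)$ and $Z'':=\Coker(u)$.

The injection $\ol Z\to\ol F$ factors through the surjection $\ol Z\to\ol{Z'}$. So $\ol Z\to\ol{Z'}$ is bijective and $\ol{Z'}\to\ol F$ is injective. Thus $\Tor_1^R(S,Z'')=0$ and $\ol{Z''}\simeq G$, that is, $Z''\in\cG$. By Step 1, $Z'\in\cG$ and $\Tor_i^R(S,Z')=0$ for $i>0$. The long exact sequence of $0\to K\to Z\to Z'\to0$ now gives $\Tor_1^R(S,K)=0$ and $\ol K=0$.

By $(C3)$, $K$ embeds into a projective module $Q$. This embedding extends to a map $v:Z\to Q$, because $\Ext^1_R(Z',Q)=0$. Then $(u,v):Z\to F\oplus Q$ is injective. Its reduction modulo $\fa$ is injective too, and the cokernel of the reduction is an extension of $G$ by $\ol Q$. Therefore $\Coker(u,v)\in\cG$.

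\textbf{Step 3.} Repeating Steps 1 and 2, we obtain an exact complex of projective modules which has $Z$ as a cycle and all cycles in $\cG$. It is totally exact, as $\Ext^1_R(\cG,Q)=0$ for projective $Q$. $\square$

\medskip
The next result verifies $(C2)$ and $(C3)$ by conditions over $S$ alone. Its proof is modelled on that of the local criterion of flatness.

\begin{Prop}\label{layers}
Let $\fa=\fa_1\supseteq\fa_2\supseteq\cdots$ be ideals with $\fa\fa_i+\fa_i\fa\subseteq\fa_{i+1}$. Assume one of the following.

$(i)$ $\fa_n=0$ for some $n$.

$(ii)$ The setting is finite, and $\bigcap_n\fa_nL=0$ and $\bigcap_nL'\fa_n=0$ for all finitely generated left modules $L$ and right modules $L'$.

\noindent If every $\fa_i/\fa_{i+1}$ is a weakly compatible $S$-bimodule, then $(C2)$ and $(C3)$ hold.
\end{Prop}

{\bf Proof.} If $Z=\fa Z$, then $Z=\fa_nZ$ for all $n$, so $Z=0$. This gives $(C3)$.

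Let $Z\in\cG$. By Lemma \ref{change}, $\Tor_1^R(W,Z)=0=\Ext^1_R(Z,W^{(\kappa)})$ for $W=\fa_i/\fa_{i+1}$, and hence for $W=\fa/\fa_n$. This proves $(C2)$ in case $(i)$.

In case $(ii)$, let $(P,d)$ be a resolution of $Z$ by finitely generated projective modules. Then $\Tor_1^R(\fa,Z)=H_1(\fa P)$. Let $z\in\fa P_1$ be a cycle. Since $H_1(\fa P/\fa_nP)=0$, we have $z\in d(\fa P_2)+\fa_nP_1$ for all $n$. Applying $(ii)$ to $P_1/d(\fa P_2)$ gives $z\in d(\fa P_2)$. Thus $\Tor_1^R(\fa,Z)=0$.

Similarly, put $P^*:=\Hom_R(P,R)$, so that $\Ext^1_R(Z,\fa)=H^1(P^*\fa)$. A cocycle in $P_1^*\fa$ lies in $d^*(P_0^*\fa)+P_1^*\fa_n$ for all $n$. Applying $(ii)$ to $P_1^*/d^*(P_0^*\fa)$ shows that it is a coboundary. $\square$

\subsection{Necessary conditions for Gorenstein-projective modules}

\begin{Lem}\label{nec}
$\GP(R)\subseteq\cG$ if and only if $(C1)$ holds. In this case $\fa$ is semi-weakly compatible on both sides, and $\ol T$ is totally exact over $S$ whenever $T$ is totally exact over $R$.
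\end{Lem}

{\bf Proof.} Assume $(C1)$, and let $T$ be a total projective resolution of $Z$. Then $\ol T$ and $\Hom_S(\ol T,S^{(\kappa)})=\Hom_R(T,S^{(\kappa)})$ are exact. So $\Tor_1^R(S,Z)=0$, and $\ol T$ is a total projective resolution of $\ol Z$. The claim on $\fa$ follows from $0\to\fa\to R\to S\to0$.

Conversely, suppose $\GP(R)\subseteq\cG$. For $Z\in\GP(R)$ we have $\Tor_1^R(S,Z)=0$, and $\Ext^1_R(Z,S^{(\kappa)})=0$ by Lemma \ref{change}. This is $(C1)$. $\square$

\begin{Theo}\label{general}
$\GP(R)=\cG$ if and only if $(C1)$, $(C2)$ and $(C3)$ hold.
\end{Theo}

{\bf Proof.} The conditions are sufficient by Theorem \ref{suff} and Lemma \ref{nec}. If $\GP(R)=\cG$, then Lemma \ref{nec} gives $(C1)$ and the semi-weak compatibility of $\fa$, and hence $(C2)$. Every Gorenstein-projective module embeds into a projective one, so $(C3)$ holds. $\square$

\begin{Theo}\label{graded}
Let $R=R_0\oplus\dots\oplus R_n$ be a graded ring and $\fa=R_1\oplus\dots\oplus R_n$. Then $\GP(R)=\cG$ if and only if $(C1)$ holds and every $R_i$ is a weakly compatible $R_0$-bimodule.
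\end{Theo}

{\bf Proof.} For sufficiency, apply Proposition \ref{layers} to $\fa_i=\bigoplus_{j\ge i}R_j$ and use Theorem \ref{general}.

Assume $\GP(R)=\cG$. Then $(C1)$ holds. Identify $S$ with $R_0$, and let $G\in\GP(S)$. Since $\fa$ is a direct summand of $R_S$, the map $\fa\otimes_SG\to R\otimes_SG$ is injective. Hence $R\otimes_SG\in\cG=\GP(R)$.

Take an exact sequence $0\to H\to P\to G\to0$ with $P$ projective over $S$. The kernel $Z$ of $R\otimes_SP\to R\otimes_SG$ lies in $\GP(R)=\cG$, and there is an exact sequence of $R$-modules
$$0\lra\Tor_1^S(R,G)\lra R\otimes_SH\lra Z\lra0.$$
It remains exact modulo $\fa$, since $\Tor_1^R(S,Z)=0$. The induced map $H\to\ol Z$ is injective, because its composite with $\ol Z\to P$ is the inclusion. So $\Tor_1^S(R,G)$ vanishes modulo the nilpotent ideal $\fa$, and is therefore zero. Thus $R_S$ is semi-weakly compatible.

Now let $T$ be totally exact over $S$. Then $R\otimes_ST$ is exact, and its cycles have the form $R\otimes_SG$ with $G\in\GP(S)$. They are Gorenstein-projective, so $\Hom_S(T,R^{(\kappa)})\simeq\Hom_R(R\otimes_ST,R^{(\kappa)})$ is exact. Hence $R$, and with it each summand $R_i$, is a weakly compatible $S$-bimodule. $\square$

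\medskip
{\bf Proof of Theorem \ref{main1}.} By Lemma \ref{translate}, statement (2) says that $\GP(R)=\cG(R,\fa)$. So (I) is Theorem \ref{general}, and its last sentence follows from Lemma \ref{powers} and Nakayama's lemma. For (II), apply Proposition \ref{layers} to $\fa_i=\fa^i$, as Lemma \ref{powers} permits, and then use Theorems \ref{suff} and \ref{general}. Part (III) is Theorem \ref{graded}. $\square$

\subsection{Artin algebras}

In view of Lemma \ref{translate}, Theorem \ref{main2} is a special case of the following result. Recall that $\cE=\langle\cT(S)\rangle$, the closure being formed among $R$-modules.

\begin{Theo}\label{artin}
Let $\fa$ be an ideal of an Artin algebra $R$. In the large setting, the following are equivalent.

$(1)$ $\GP(R)=\cG$.

$(2)$ $\cT(R)=\cE$.

$(3)$ $S,DS\in\cT(R)$ and $\fa,D\fa,\Omega(DR)\in\cE$.

\noindent If $\fa$ is nilpotent, then $\Omega(DR)$ may be omitted from $(3)$.
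\end{Theo}

{\bf Proof.} We first show that
\begin{equation}\label{perp}
\cG={}^\perp\cE.
\end{equation}
Clearly ${}^\perp\cE$ consists of the modules $Z$ with $\Ext^1_R(Z,\cT(S))=0$. As $DS\in\cT(S)$ and $\Ext^1_R(Z,DS)\simeq D\Tor_1^R(S,Z)$, such a module satisfies $\Tor_1^R(S,Z)=0$. For any $Z$ with $\Tor_1^R(S,Z)=0$, Lemma \ref{change} shows that $\Ext^1_R(Z,\cT(S))=0$ if and only if $\Ext^1_S(\ol Z,\cT(S))=0$. By Lemma \ref{thick}, applied to $S$, the latter means $\ol Z\in\GP(S)$. This proves (\ref{perp}).

$(1)\Leftrightarrow(2)$. By Lemma \ref{thick} and (\ref{perp}), statement (1) reads ${}^\perp\cT(R)={}^\perp\cE$. Both $\cT(R)$ and $\cE$ contain $DR$ and are closed under extensions and direct summands. So this equality is equivalent to (2), by Lemma \ref{double}.

$(2)\Rightarrow(3)$. We have $S,DS\in\cE=\cT(R)$. The sequences $0\to\fa\to R\to S\to0$ and $0\to DS\to DR\to D\fa\to0$ show that $\fa,D\fa\in\cT(R)$. Clearly $\Omega(DR)\in\cT(R)$.

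$(3)\Rightarrow(1)$. We check the conditions of Theorem \ref{general}. Lemma \ref{thick} gives $(C1)$. Let $Z\in\cG$. By (\ref{perp}), $\Ext^1_R(Z,\fa)=0$ and $D\Tor_1^R(\fa,Z)\simeq\Ext^1_R(Z,D\fa)=0$. With (\ref{sums}) this gives $(C2)$. If $\fa$ is nilpotent, then $(C3)$ is automatic. In general, $\Ext^1_R(Z,\Omega(DR))=0$, so each map $Z\to DR$ lifts to the projective cover of $DR$. As $DR$ is a cogenerator, $Z$ embeds into a product of projective modules, which is projective. $\square$

\medskip
Combining Theorem \ref{graded} with Lemma \ref{thick}, we get a simpler form in the graded case.

\begin{Koro}
Let $R=R_0\oplus\dots\oplus R_n$ be a graded Artin algebra and $\fa=R_1\oplus\dots\oplus R_n$. In the large setting, $\GP(R)=\cG$ if and only if $R_0,DR_0\in\cT(R)$ and $R_i,DR_i\in\cT(R_0)$ for all $i$.
\end{Koro}

\begin{Rem}\label{limit}
A finitely generated module over an Artin algebra is Gorenstein-projective in one setting if and only if it is so in the other \cite[Theorem 4.2.6]{Chr}. Hence the conditions of Theorem \ref{artin} imply $\GP(R)=\cG$ in the finite setting too. They are not necessary there. Indeed, for $\fa=\rad(R)$ the class $\cG$ consists of the projective modules. Kimura, Mifune, Otake and Takahashi \cite{KMOT} constructed a finite-dimensional algebra whose finitely generated Gorenstein-projective modules are projective, but which has a non-projective Gorenstein-projective module.
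\end{Rem}

\section{Applications and examples\label{sect4}}

\subsection{Morita contexts with one bimodule homomorphism zero}

Let $R$ be a Morita context ring with $\phi=0$, and put $\Lambda:=A/I$. We do not assume that $A\to\Lambda$ splits. Here $\fa^2=I$, $\fa^3=0$ and $\fa/\fa^2=N\oplus M$. For $Z=(X,Y,f,g)$, write $U:=\Coker(g)$ and $V:=\Coker(f)$, and consider the condition

\smallskip
$(b')$ the canonical surjections $M\otimes_\Lambda U\to\Img(f)$, $N\otimes_BV\to\Img(g)/IX$ and $I\otimes_\Lambda U\to IX$ are bijective.

\smallskip
\noindent A surjection between isomorphic noetherian modules is bijective. So in the finite setting $(b')$ is condition (b) of \cite[Theorem 1.1]{GX}.

\begin{Lem}\label{compare}
Condition $(b')$ implies $(b)$. The converse holds if $\Tor_1^B(N,V)=0$.
\end{Lem}

{\bf Proof.} The following diagram commutes, has exact rows, and has surjective vertical maps:
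$$\begin{CD}
\Tor_1^R(N\oplus M,Z)@>{\partial}>>I\otimes_\Lambda U@>>>\fa\otimes_RZ@>>>(N\otimes_BV)\oplus(M\otimes_\Lambda U)@>>>0\\
@. @VVV @VVV @VVV\\
0@>>>IX@>>>\fa Z@>>>(\Img(g)/IX)\oplus\Img(f)@>>>0.
\end{CD}$$
Condition $(b')$ says that the outer vertical maps are bijective, and $(b)$ says that the middle one is. So $(b')$ implies $(b)$. If $(b)$ holds, then the right-hand map is bijective, and the left-hand map has kernel $\Img(\partial)$. The map $\partial$ vanishes on $\Tor_1^R(M,Z)$, because $M=e_2\fa$ is a direct summand of $\fa_R$. Finally, $\Tor_1^R(N,Z)\simeq\Tor_1^B(N,V)$ by Lemma \ref{change}. $\square$

\medskip
We call a $\Lambda$-module \emph{liftable} if it is isomorphic to $\Coker(g)$ for some $(X,Y,f,g)\in\cG$.

\begin{Theo}\label{phi-zero}
For a Morita context ring $R$ with $\phi=0$, the following are equivalent.

$(1)$ The three conditions below hold.

$\quad(i)$ The left $R$-modules $(N,0,0,0)$, $(I,0,0,0)$ and the right $R$-modules $(M,0,0,0)$, $(I,0,0,0)$ are semi-weakly compatible.

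$\quad(ii)$ ${}_BM$ and $N_B$ are semi-weakly compatible.

$\quad(iii)$ $\Tor_1^\Lambda(M\oplus I,U)=0=\Ext^1_\Lambda(U,(N\oplus I)^{(\kappa)})$ for all liftable $U$ and all $\kappa$.

$(2)$ The Gorenstein-projective $R$-modules are those satisfying $(a)$ and $(b)$.

$(3)$ The Gorenstein-projective $R$-modules are those satisfying $(a)$ and $(b')$.
\end{Theo}

{\bf Proof.} Let $T$ be a totally exact complex over $R$. Write $\ol T=(P,Q)$, with $P$ a complex over $\Lambda$ and $Q$ a complex over $B$. Then
\begin{equation}\label{e2}
e_2\fa\otimes_RT=M\otimes_\Lambda P,\qquad\Hom_R(T,(\fa e_2)^{(\kappa)})=\Hom_\Lambda(P,N^{(\kappa)}),
\end{equation}
and there are exact sequences of complexes
\begin{equation}\label{e1}
\begin{gathered}
0\lra I\otimes_\Lambda P\lra e_1\fa\otimes_RT\lra N\otimes_BQ\lra0,\\
0\lra\Hom_\Lambda(P,I^{(\kappa)})\lra\Hom_R(T,(\fa e_1)^{(\kappa)})\lra\Hom_B(Q,M^{(\kappa)})\lra0.
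\end{gathered}
\end{equation}
Condition $(i)$ says that, for every $T$, the complexes in (\ref{e2}) and the left-hand terms in (\ref{e1}) are exact.

$(1)\Rightarrow(2)$. By $(i)$, the modules $e_2\fa$ and $\fa e_2$ are semi-weakly compatible. Hence so is $B=e_2R/e_2\fa=Re_2/\fa e_2$ on both sides, and $Q$ is totally exact. By $(i)$ and $(ii)$, the outer terms in (\ref{e1}) are exact. So $\fa$ is semi-weakly compatible on both sides, which gives $(C1)$. Let $Z\in\cG$. By $(ii)$, $(iii)$ and Lemma \ref{change}, we have $\Tor_1^R(W,Z)=0=\Ext^1_R(Z,W^{(\kappa)})$ for $W=\fa/\fa^2$ and $W=\fa^2$. This gives $(C2)$. As $\fa$ is nilpotent, Theorem \ref{general} applies.

Now assume (2) or (3). In both cases $\GP(R)\subseteq\cG$, by Lemma \ref{compare}. So, by Lemma \ref{nec}, $P$ and $Q$ are totally exact, and the complexes in (\ref{e2}) and the middle terms in (\ref{e1}) are exact.

Let $G\in\GP(B)$. The module $(N\otimes_BG,G,0,1)$ satisfies $(a)$ and $(b')$, so it is Gorenstein-projective. Take $T$ to be a total projective resolution of it. Then $Q$ resolves $G$ and $P$ resolves $0$. The cycles of $P$ are Gorenstein-projective of finite projective dimension, so $P$ is split exact. By (\ref{e1}), $N\otimes_BQ$ and $\Hom_B(Q,M^{(\kappa)})$ are exact. This proves $(ii)$.

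By $(ii)$ and Lemma \ref{compare}, conditions $(b)$ and $(b')$ agree for modules satisfying $(a)$. So both (2) and (3) hold. For arbitrary $T$, condition $(ii)$ now makes the right-hand terms in (\ref{e1}) exact, hence also the left-hand terms. This proves $(i)$. Taking for $T$ a total projective resolution of a module in $\cG$ gives $(iii)$. $\square$

\medskip
If $A=\Lambda\ltimes I$, then every $U\in\GP(\Lambda)$ lifts to $Re_1\otimes_\Lambda U\in\cG$. In that case $(ii)$ and $(iii)$ say that $M$, $N$ and $I$ are weakly compatible, and we recover \cite[Theorem 1.1(I)]{GX}.

\subsection{Ideals of finite projective dimension}

If $\fa$ has finite projective dimension on both sides, then $(C1)$ holds. For nilpotent $\fa$ one can then drop every compatibility hypothesis, provided that $(b)$ is strengthened to the vanishing of all higher Tor-groups. For base change over commutative local rings, compare \cite{Chr2}; for tensor products of algebras, compare \cite{Shen}.

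\begin{Prop}
Let $\fa$ be a nilpotent ideal of a noetherian ring $R$, of finite projective dimension on both sides. A finitely generated $R$-module $Z$ is Gorenstein-projective if and only if $\ol Z\in\GP(S)$ and $\Tor_i^R(S,Z)=0$ for all $i>0$.
\end{Prop}

{\bf Proof.} The conditions are necessary by Lemma \ref{nec}. Conversely, assume that they hold, and write $(-)^*$ for the dual with respect to the ring at hand. Let $P$ be a resolution of $Z$ by finitely generated projectives. Since ${}_RS$ has finite flat dimension, $-\otimes_RS$ preserves exactness of complexes of flat modules. Hence, in the derived category of right $S$-modules,
$$P^*\otimesL_RS\simeq P^*\otimes_RS\simeq\Hom_S(\ol P,S)\simeq\ol Z^{\,*}.$$
For a left $S$-module $W$, the complex $P^*\otimesL_RW\simeq\ol Z^{\,*}\otimesL_SW$ therefore has no cohomology in positive degrees. As ${}_RR$ has a finite filtration by $S$-modules, the same holds for $P^*$. Thus $\Ext^i_R(Z,R)=0$ for $i>0$, and the canonical map $Z^*\otimesL_RS\to\ol Z^{\,*}$ is an isomorphism.

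So the right module $Z^*$ satisfies the same hypotheses as $Z$. Repeating the argument gives $\Ext^i(Z^*,R)=0$ for $i>0$ and $S\otimesL_RZ^{**}\simeq\ol Z^{\,**}$. The evaluation map $Z\to Z^{**}$ reduces modulo $\fa$ to the isomorphism $\ol Z\to\ol Z^{\,**}$. As $\fa$ is nilpotent, it is surjective. Its kernel vanishes modulo $\fa$, because $\Tor_1^R(S,Z^{**})=0$, and so is zero. Splicing $P$ with the dual of a projective resolution of $Z^*$ now gives a total projective resolution of $Z$. $\square$

\subsection{Two examples}

Both examples are valid in both settings. Let $k$ be a field and $\Lambda:=k[x]/(x^2)$. The first example shows that, without a splitting, weak compatibility is not necessary.

\begin{Bsp}\label{ex1}
Let $A=k[x]/(x^3)$, $B=k$, $N=kn$ and $M=km\oplus km'$, with $x$ acting as zero on $M$ and $N$. Put $\phi=0$, $\psi(n\otimes m)=x^2$ and $\psi(n\otimes m')=0$. Then $R$ has dimension $7$, $I=(x^2)$ and $A/I=\Lambda$. The totally exact complex $\cdots\to\Lambda\stackrel{x}{\to}\Lambda\stackrel{x}{\to}\Lambda\to\cdots$ shows that none of $M$, $N$, $I$ is weakly compatible. We claim that nevertheless $\GP(R)=\cG$, both being the class of projective modules.

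Let $Z=(X,Y,f,g)\in\cG$ and $U=\Coker(g)$. By Lemma \ref{compare}, multiplication by $x^2$ induces an injection $U/xU\to X$. Suppose that $u\in U$ satisfies $xu=0$, and lift it to $\tilde u\in X$. Then $x\tilde u\in\Img(g)$, so $x^2\tilde u=0$, and hence $u\in xU$. Thus $U$ is free over $\Lambda$, and $\ol Z$ is projective over $S$. Since $\Tor_1^R(S,Z)=0$ and $\fa$ is nilpotent, $Z$ is projective.

Let $L_1,L_2$ be the simple $R$-modules at $e_1,e_2$. The module $Re_1/km'$ has socle $kx^2\simeq L_1$ and dimension $4=\dim e_1R$, so it is injective. Hence $L_2\simeq km'$ lies in $\cT(R)$. The sequence $0\to L_1\to Re_2\to L_2\to0$ gives $L_1\in\cT(R)$. So $\cT(R)$ contains all finitely generated modules, and by Lemma \ref{thick} every Gorenstein-projective module is projective.
\end{Bsp}

The second example shows that the grading in Theorem \ref{main1}(III) cannot be weakened to a splitting. The use of a parameter that moves under syzygies follows Liu and Schulz \cite{LS}.

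\begin{Bsp}\label{ex2}
Let $q\in k\setminus\{0,1\}$. Let $C=k\oplus C_1\oplus C_2$ be the graded algebra in which $C_1$ has basis $x,y,z_1,z_2$ and $C_2$ has basis $xy,xz_1,xz_2$, with
$$yx=qxy,\qquad y^2=xy,\qquad z_ix=xz_i,\qquad x^2=yz_i=z_iy=z_iz_j=0.$$
Let $\fb$ be the ideal generated by $y,z_1,z_2$. Then $C=\Lambda\oplus\fb$, and $\fb$ is free over $\Lambda$ on either side. As a left $C$-module, $\fb=Cy\oplus\Lambda z_1\oplus\Lambda z_2$ with $\Lambda z_i\simeq C/\fb=\Lambda$.

Take $A=B=M=C$ and $N=\fb$, with $\phi$ and $\psi$ the multiplication maps. Then $I=J=\fb$, the ring $S=\Lambda\times\Lambda$ is a subring of $R$ complementary to $\fa$, and $R$ is projective over $S$ on both sides. In particular, $M,N,I,J$ are weakly compatible over $\Lambda$. We show that $(C1)$ holds and that $\cG\not\subseteq\GP(R)$.

\smallskip
\emph{Condition $(C1)$.} The right socle of $C$ is $C_2$. So $DC$ is minimally generated by the elements $(xy)^*,(xz_1)^*,(xz_2)^*$ of the dual basis. Let $K\subseteq C^3$ be the module of relations among them. Evaluating a relation $(c_0,c_1,c_2)$ at $xz_1$ and at $z_1$ shows that the coefficients of $1$ and $x$ in $c_1$ vanish. Thus $K\subseteq C\oplus\fb\oplus C$. Also $z_2\cdot(xz_1)^*=0$, so $K$ contains $0\oplus\Lambda z_2\oplus0$. This is a direct summand of $C\oplus\fb\oplus C$, and hence of $K$. Therefore $\Lambda\simeq D\Lambda$ lies in $\cT(C)$, and so do $\fb$ and $D\fb$.

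The exact functor $F=Re_1\otimes_C-$ sends $C$ to $Re_1$ and $DC$ to $D(e_2R)$. So it sends $\cT(C)$ into $\cT(R)$. Now
$$\fa e_1\simeq Re_2,\qquad \fa e_2\simeq F(\fb),\qquad D(e_2\fa)\simeq D(e_1R),\qquad D(e_1\fa)\simeq F(D\fb).$$
Hence $\fa,D\fa\in\cT(R)$, and so $S,DS\in\cT(R)$. Lemma \ref{thick} gives $(C1)$ in the large setting, and therefore in the finite one.

\smallskip
\emph{A module in $\cG$ that is not Gorenstein-projective.} For $c\in k$, put $w_c:=x-cy$ and $X_c:=C/Cw_c$. We have
$$xw_c=-c\,xy,\qquad yw_c=(q-c)xy,\qquad z_iw_c=xz_i.$$
So $Cw_c=kw_c\oplus C_2$ has dimension $4$, and $\Tor_1^C(\Lambda,X_c)=C_2/\fb w_c$ vanishes if and only if $c\ne q$. For $c\ne q$, put $c':=c/(c-q)$. Then $w_{c'}w_c=0$, and comparing dimensions gives $\Omega X_c=Cw_c\simeq X_{c'}$.

Choose $c=q^2/(q-1)$. Then $c\neq q$ and $c'=q$, so $\Tor_1^C(\Lambda,X_c)=0\ne\Tor_2^C(\Lambda,X_c)$. Put $Z:=F(X_c)$. Since $Re_1$ is free over $C$, we have $\Tor_i^R(S,Z)\simeq\Tor_i^C(\Lambda,X_c)$ for all $i$. As $S$ is self-injective, $Z\in\cG$. But $\Tor_2^R(S,Z)\neq0$, so $Z$ is not Gorenstein-projective, by $(C1)$.
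\end{Bsp}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AB} M. Auslander and M. Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. 94, 1969.

\bibitem{BK} A. Beligiannis and H. Krause, Thick subcategories and virtually Gorenstein algebras, \emph{Illinois J. Math.} 52 (2008), 551--562.

\bibitem{CL} X.-W. Chen and M. Lu, Gorenstein homological properties of tensor rings, arXiv:1711.06105.

\bibitem{Chr} L. W. Christensen, \emph{Gorenstein dimensions}, Lecture Notes in Math. 1747, Springer, 2000.

\bibitem{Chr2} L. W. Christensen, Semi-dualizing complexes and their Auslander categories, \emph{Trans. Amer. Math. Soc.} 353 (2001), 1839--1883.

\bibitem{DLST} Z. Di, L. Liang, Z. Song and G. Tang, Gorenstein homological modules over tensor rings, arXiv:2504.21349.

\bibitem{ET} P. C. Eklof and J. Trlifaj, How to make Ext vanish, \emph{Bull. London Math. Soc.} 33 (2001), 41--51.

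\bibitem{EJ} E. E. Enochs and O. M. G. Jenda, Gorenstein injective and projective modules, \emph{Math. Z.} 220 (1995), 611--633.

\bibitem{GaoP} N. Gao and C. Psaroudakis, Gorenstein homological aspects of monomorphism categories via Morita rings, \emph{Algebr. Represent. Theory} 20 (2017), 487--529.

\bibitem{Green} E. L. Green, On the representation theory of rings in matrix form, \emph{Pacific J. Math.} 100 (1982), 123--138.

\bibitem{GX} Q. Q. Guo and C. C. Xi, Gorenstein projective modules over rings of Morita contexts, arXiv:2205.10567.

\bibitem{Holm} H. Holm, Gorenstein homological dimensions, \emph{J. Pure Appl. Algebra} 189 (2004), 167--193.

\bibitem{KMOT} K. Kimura, Y. Mifune, Y. Otake and R. Takahashi, On strongly G-regular rings, arXiv:2608.08228.

\bibitem{Kostas} P. Kostas, Cleft extensions of rings and singularity categories, arXiv:2409.07919.

\bibitem{LS} S. Liu and R. Schulz, The existence of bounded infinite $D$Tr-orbits, \emph{Proc. Amer. Math. Soc.} 122 (1994), 1003--1005.

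\bibitem{Mao} L. Mao, Gorenstein projective, injective and flat modules over trivial ring extensions, arXiv:2305.15656.

\bibitem{Qin} Y. Qin, Gorenstein projective objects over cleft extensions, arXiv:2507.09109.

\bibitem{Shen} D. Shen, A description of Gorenstein projective modules over the tensor products of algebras, arXiv:1602.00116.

\bibitem{Zhang} P. Zhang, Gorenstein-projective modules and symmetric recollements, \emph{J. Algebra} 388 (2013), 65--80.

\end{thebibliography}}

\end{document}
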